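\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage, url}
\usepackage{hyperref}
\usepackage{algorithm, algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cin}{\mathcal{C}_{\mathrm{in}}}
\newcommand{\Cout}{\mathcal{C}_{\mathrm{out}}}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\conv}{conv}

\begin{document}

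\title{List decoding group homomorphisms up to capacity over every group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct homomorphism codes that achieve list-decoding capacity over all
groups at once. For every rate $R$ and every $\epsilon>0$ we give explicit words
in a free group, arranged in blocks of constant size, whose values in any group
$H$ form a code that can be list decoded from a $1-R-\epsilon$ fraction of
errors in polynomial time. The list size is independent of $H$ and of the
length. It is at most $1/\epsilon$ when $H$ is finite and solvable. We also show
that, without blocks, rate $\Omega(\epsilon^2)$ suffices for lists of size
$\poly(1/\epsilon)$ at agreement $1/2+\epsilon$ over every group.
\end{abstract}

\section{Introduction}

The table of values of a homomorphism from $G$ to $H$ is highly redundant, and
can be recovered from a badly corrupted copy. Goldreich and Levin~\cite{GL89}
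showed how to do this for $G=\Z_2^k$ and $H=\Z_2$ when only a $1/2+\epsilon$
fraction of the table is correct. Their theorem was carried over to abelian
groups by Grigorescu et al.~\cite{GKS06} and Dinur et al.~\cite{DGKS08}. Guo and
Sudan~\cite{GS14} went on to supersolvable domains, and Babai, Black and
Wuu~\cite{BBW18} treated abelian and alternating domains with arbitrary targets.
All of these results reach the minimum distance of the code, and all of them
concern codes whose rate tends to zero.

One would like to know whether a group operation alone can give codes with the
best possible trade-off between rate and list-decoding radius. Over large
alphabets this trade-off, known as \emph{capacity}, is radius $1-R$ at rate $R$.
It was first attained explicitly by the folded Reed--Solomon codes of Guruswami
and Rudra~\cite{GR08}, whose analysis depends on polynomials and linear algebra
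over a field.

In this work we attain capacity over every group with a single construction.
Let $F_k$ be the free group on $k$ generators. A message $x\in H^k$ is the same
thing as a homomorphism $F_k\to H$. A \emph{word code} of \emph{dimension} $k$,
\emph{length} $n$ and \emph{width} $b$ consists of $n$ blocks of $b$ words of
$F_k$ each. It encodes $x$ by the values of these words, regarded as a string of
length $n$ over the alphabet $H^b$. Its \emph{rate} is $k/(nb)$. Thus a word code
is a punctured and folded version of $\Hom(F_k,H)$, and its definition does not
mention $H$. If $G$ is generated by $k$ elements, then $\Hom(G,H)$ is a subset of
$\Hom(F_k,H)$, so our bounds on list size hold for it too.

\subsection{Our results}

Fix $R,\epsilon>0$ with $R+\epsilon<1$, and an integer $\ell\ge1$. We construct an
explicit family of word codes of rate at least $R$ and constant width. The first
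three statements below are about this one family.
\begin{itemize}
\item \textbf{(Capacity over every group)} For every group $H$, finite or
infinite, at most $2^{1/\epsilon}$ codewords agree with a given string on an
$R+\epsilon$ fraction of the blocks. If $\ell$ candidates are given for each block,
the bound is $(\ell/(R+\epsilon))^{2(1+R/\epsilon)}$
(Theorem~\ref{thm:main}).
\item \textbf{(Optimal lists over solvable groups)} If $H$ is finite and solvable,
the list size is at most $1/\epsilon$. Moreover, the codes come within $\epsilon$
of the generalized Singleton bound for every list size
(Theorem~\ref{thm:solvable}).
\item \textbf{(Algorithmic list decodability)} Encoding takes $O(n)$
multiplications. Given black-box access to $H$, the list can be found
deterministically with $O(n\log n)$ group operations and $\poly(n)$ further time
(Theorem~\ref{thm:algorithm}).
\item \textbf{(Optimal rate without folding)} There are word codes of width $1$
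and rate $\Omega(\epsilon^2)$ that have, over every group, distance at least
$1/2-\epsilon$ and lists of size $\poly(1/\epsilon)$ at agreement $1/2+\epsilon$.
The same holds with $1/p$ as the threshold of agreement for finite groups whose
order has no prime factor below a fixed prime $p$ (Theorem~\ref{thm:unfolded}).
\end{itemize}

\subsection{Motivation and Contributions}

Guo and Sudan~\cite{GS14} give three reasons to study homomorphism codes: to
isolate the assumptions that list decoding needs, to find arguments that work
beyond the Johnson bound, and to obtain better codes. They note that the third
had not been achieved. Our results bear on all three. The bound for general
groups uses only the cancellation law. It goes past the Johnson bound at every
rate. Finally, it brings homomorphism codes from vanishing rate to a trade-off
that no code can improve.

The closest earlier work is that of Chapman, Dinur and Lubotzky~\cite{CDL24}, who
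introduced word codes of width $1$ under the name \emph{universal codes}. They
proved that some constant rate and some constant distance can be achieved over
all groups simultaneously. They asked for the right trade-offs between the
parameters, and for universal versions of classical families of codes. Our inner
code is a universal version of the folded Reed--Solomon code, and we settle the
trade-off between rate and distance for large constant width. For width $1$ we
match the Gilbert--Varshamov bound near distance $1/2$ up to a constant factor in
the rate.

Even the existence of such codes is not clear, because the usual random
construction fails. Best and Lubotzky~\cite{BL26} showed that, for any $C>1$,
a sample of $Ck$ random subproducts of the generators has distance zero over a
suitable group with high probability. We know of no earlier word codes of
constant rate that are list decodable beyond the Johnson bound over all groups.

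Our list sizes can be compared with those known over fields. For solvable groups
we match the theorem of Chen and Zhang~\cite{CZ25} on folded Reed--Solomon codes,
which is asymptotically optimal by the generalized Singleton bound~\cite{ST20}.
For all groups, our bound with $\ell$ candidates has the same form as that of
Brakensiek et al.~\cite{BCDZ26}. An exponent of order $R/\epsilon$ is necessary
there for linear codes~\cite{LS25}.

Some questions remain open. We do not know whether the bound $2^{1/\epsilon}$ can
be made polynomial for non-solvable groups. Our width is a very large constant,
and our decoder is not local. The codes of width $1$ are not explicit, and we
give no decoder for them.

\subsection{Overview of proof}

The inner code arranges the message in a rectangular array and records the
ordered products along all lines of slopes $1,2,3,\ldots$. One block holds $s$
consecutive slopes. Over abelian groups, sums along lines are known as the
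Mojette transform~\cite{GN05} and as zigzag-decodable codes~\cite{SG13}, and are
used to correct erasures.

The main step is to prove that, for a random message $X$ with small support,
revealing a random block leaves at most about an $R$ fraction of the entropy of
$X$. For folded Reed--Solomon codes, Brakensiek et al.~\cite{BCDZ26} derive this
inequality from the Wronskian argument of Guruswami and Kopparty~\cite{GK16}, and
show that it bounds the list size. Since we have no determinants, we argue
geometrically. Sweep a line across the array and use the chain rule to divide the
entropy of $X$ among the rows. As the slope of the line increases, entropy can
only move to higher rows. When the products along the current slope are known,
all the remaining entropy must move by at least one row. The number of rows
therefore limits how much entropy can remain.

To make the width constant we use the expander construction of Alon, Edmonds and
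Luby~\cite{AEL95}, with a local-to-global argument modeled on Jeronimo et
al.~\cite{JMST25}. The decoder follows the strategy of Srivastava and
Tulsiani~\cite{ST25}: it computes local lists, and then tries a constant number
of ways to select one entry from each.

For width $1$, we first construct words of which few lie in any subgroup of large
or infinite index. This property survives a certain randomization, and the
randomness deals with the $2^{O(k)}$ subgroups of small index.

\section{Preliminaries}

\subsection{Word codes}

We write $\cC(x)_j\in H^b$ for block $j$ of the encoding of $x$. The
\emph{agreement} $\agr(y,y')$ of two strings is the fraction of blocks in which
they are equal. Given nonempty sets $\Sigma_1,\ldots,\Sigma_n\subseteq H^b$, called
\emph{input lists}, the agreement of a message $x$ with them is the fraction of
$j$ with $\cC(x)_j\in\Sigma_j$. Word codes can be composed. Applying a word code
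over a direct power of $H$ gives a word code over $H$.

The \emph{equalizer} $\Eq(\phi,\psi)=\{w\mid\phi(w)=\psi(w)\}$ of two homomorphisms
$F_k\to H$ is a subgroup of $F_k$. If $H$ is finite, its index divides $|H|^2$,
because it contains the kernel of $(\phi,\psi)$. Conversely, every subgroup
$\Delta\le F_k$ is the equalizer of the two inclusions of $F_k$ in the amalgamated
product $F_k*_\Delta F_k$. So a bound on the agreement of distinct codewords that
holds over all groups also bounds the fraction of blocks contained in a proper
subgroup.

A family of word codes is \emph{explicit} if a straight-line program for its words
can be computed in polynomial time. A \emph{group operation} is a multiplication,
an inversion or an equality test. We write $\Ent$ for Shannon entropy and
$t_+=\max(t,0)$. Expectations over finite index sets are uniform.

\subsection{Some facts about expanders}

A \emph{$\lambda$-expander} is a regular multigraph on $n$ vertices whose normalized
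adjacency matrix $A$ satisfies $\|A-J\|\le\lambda$, where all entries of $J$ are
$1/n$. For every $g:[n]\to[0,1]$ and $\eta>0$, Chebyshev's inequality gives
\begin{equation}\label{eq:sampling}
\Pr_v\big[(Ag)(v)<\E g-\eta\big]\le\lambda^2/\eta^2 .
\end{equation}

\begin{theorem}[see \cite{Alo21}]\label{thm:spectral}
For every $\lambda>0$ there are arbitrarily large $D$ such that $D$-regular
$\lambda$-expanders on $n$ vertices can be constructed in polynomial time for all
sufficiently large $n$.
\end{theorem}

\begin{theorem}[\cite{CRVW02}]\label{thm:lossless}
For every $\beta\in\{\frac12,\frac14,\frac18,\ldots\}$ there are $d$ and
$\gamma=\gamma_\beta>0$ such that the following holds. For every sufficiently large
power of two $k$, one can construct in polynomial time a bipartite multigraph with
$k$ left vertices of degree $d$ and $\beta k$ right vertices, in which every set $U$
of at most $2\gamma k$ left vertices has at least $\frac{31}{32}d|U|$ neighbors.
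\end{theorem}

Some two left vertices share a neighbor, so $2d-1\ge\frac{31}{16}d$, that is,
$d\ge16$.

\subsection{An outer code}

We need a good universal code in the sense of~\cite{CDL24}, but with rate close to
$1$ and with a decoder. We check that Spielman's construction~\cite{Spi96} provides
one.

\begin{proposition}\label{prop:outer}
For every $\eta>0$ there is $\delta>0$ such that, for all sufficiently large powers
of two $k$, there is an explicit word code $\Cout$ of dimension $k$, width $1$ and
rate at least $1-\eta$ with the following properties. It is encoded with $O(k)$
multiplications. Over every group, a $\delta$ fraction of errors can be corrected
with $O(k\log k)$ group operations. In particular, the encodings of distinct
messages differ in more than a $\delta$ fraction of positions.
\end{proposition}

\begin{proof}
Place $x\in H^k$ on the left vertices of the graph of Theorem~\ref{thm:lossless}.
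Each right vertex, or \emph{check}, records the product of its distinct neighbors
in increasing order. This defines $\sigma_\beta(x)\in H^{\beta k}$.

Suppose that we have $x$ with at most $\gamma k$ errors and $\sigma_\beta(x)$ with
$e\le\gamma k$ errors. We show how to reduce the number of errors in $x$ to at most
$e/6$. In one round, each check proposes along each of its edges the unique value
that would satisfy it, given the current values of its other neighbors. A left
vertex adopts any value that is proposed on more than half of its edges. Using
prefix and suffix products, a round takes $O(k)$ operations.

Let $E$ and $E'$ be the sets of wrong vertices before and after a round, with
$|E|\le\gamma k$. Take $T\subseteq E'$ with $|T|\le\gamma k$, and let $U=E\cup T$.
Call an edge from $U$ \emph{shared} if its check receives another edge from $U$. By
expansion, at most $d|U|/16$ edges are shared. An unshared edge to an uncorrupted
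check proposes the correct value, and at most $e$ unshared edges go to corrupted
checks. Hence
\[
d|T|/2\le d(|E|+|T|)/16+e,\qquad\text{and so}\qquad |T|\le(|E|+e)/7 .
\]
This is less than $\lfloor\gamma k\rfloor$, so $|E'|\le(|E|+e)/7$. After $O(\log k)$
rounds the number of errors is less than $(e+1)/6$, and hence at most $e/6$.

Next define a code $\mathcal S_k$ of length $4k$. Up to a large constant $k_0$, it
repeats the message four times. For $k>k_0$, let
\[
\mathcal S_k(x)=(x,z,\sigma_{1/2}(z)),\qquad
z=\mathcal S_{k/2}(\sigma_{1/2}(x)).
\]
By induction it corrects $\delta_0k$ errors, where
$\delta_0=\min(\gamma_{1/2},1/(2k_0))$. Indeed, we first reduce the number of errors
in $z$ to at most $\delta_0k/6$, then recover $\sigma_{1/2}(x)$ recursively, and then
recover $x$ by the case $e=0$.

Finally, choose $\beta\le\eta/4$ and let
$\Cout(x)=(x,\mathcal S_{\beta k}(\sigma_\beta(x)))$. This code has length
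$(1+4\beta)k$ and corrects $\min(\gamma_\beta,\delta_0\beta)k$ errors. The costs of the
levels of the recursion decrease geometrically.
\end{proof}

\section{List-decoding radius for arbitrary groups}
\label{sec:combinatorial}

\subsection{Preliminary notation and definitions}

Fix positive integers $K,B,D,s$. A \emph{site} is a pair $(i,t)$ with $0\le i<K$ and
$0\le t<B$, and $i$ is its \emph{row}. An \emph{array} assigns an element of $H$ to
each site. For real $\theta$, a \emph{line of slope $\theta$} is the set of sites on
which the \emph{height} $t+\theta i$ takes a given value. A line has at most one site
in each row.

\begin{definition}[Line code]
For $a\in\{1,\ldots,Ds\}$, the \emph{projection} $\pi_a(x)$ of an array $x$ lists, for
each integer $0\le u<B+KDs$, the product of the entries on the line $t+ai=u$, in
increasing order of rows. Empty products are $1$. The \emph{line code} $\Cin$ has $D$
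blocks, given by
\[
\Cin(x)_e=\big(\pi_a(x)\big)_{(e-1)s<a\le es}\qquad(e\in[D]).
\]
We put $R_0=K/(Ds)$, so that the rate is $R_0B/(B+KDs)$.
\end{definition}

If $H$ is the additive group of $\F_q$, we may write the array as
$f(Y,Z)=\sum x_{i,t}Y^iZ^t$. Then $\pi_a(x)$ lists the coefficients of $f(Z^a,Z)$, and
$\Cin$ is a subcode of a folded Reed--Solomon code over $\F_q(Z)$. The usual erasure
decoder for such codes~\cite{GN05,SG13} does not need commutativity.

\begin{lemma}\label{lem:erasure}
Over any group, an array is determined by any $K$ of its projections. It can be
computed from them with $O(K^2B)$ group operations.
\end{lemma}

\begin{proof}
Let $U\ne\emptyset$ be the set of sites whose entries are still unknown. For each of
the $K$ slopes $a$, take the highest line of slope $a$ that meets $U$. Let $i^-(a)$ and
$i^+(a)$ be the least and greatest rows in which it meets $U$. If $a<a'$, if $(i,t)$ is
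highest in $U$ for $a$, and if $(i',t')$ is highest for $a'$, then adding the two
inequalities gives $(a'-a)(i'-i)\ge0$. So $i^+(a)\le i^-(a')$. There are only $K$
rows, so we cannot have $i^-(a)<i^+(a)$ for all $K$ slopes. Thus some line has exactly
one unknown entry. Solve for it and repeat.
\end{proof}

\subsection{An entropy inequality}

Let $X$ be a random array with finite support. Given an ordering of the sites, the
\emph{mass} of a site is the entropy of its entry conditioned on all earlier entries.
The masses sum to $\Ent(X)$. We say that $X$ has \emph{depth at most $m$} if, in every
ordering, at most $m$ sites have positive mass. A random array with at most $m$
possible values has depth at most $m$, since each site of positive mass strictly
refines the partition of the support defined by the earlier entries.

\begin{theorem}\label{thm:entropy}
Let $H$ be any group, and let $X$ be a random array of depth at most $m$, where
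$m\ge1$. Then
\[
\E_{e\in[D]}\Ent\big(X\mid\Cin(X)_e\big)\le\big(R_0+3\sqrt{m/s}\big)\Ent(X).
\]
\end{theorem}

\begin{proof}
For real $\theta$ we define two orderings of the sites. Both list the lines of slope
$\theta$ by decreasing height. The ordering $\theta^-$ lists each line by increasing
row, and $\theta^+$ lists each line by decreasing row. These are the orderings by
height for slopes slightly below and slightly above $\theta$. Hence we can pass from
$a^-$ to $(a+1)^-$ by finitely many steps of the form $\theta^-\to\theta^+$, the first
of which has $\theta=a$.

Fix a block $e$, and let $I=\{(e-1)s+1,\ldots,es\}$ be its set of slopes. Put
$Y=\Cin(X)_e$, $h=\Ent(X)$ and $g_e=\Ent(X\mid Y)$. Let $\mu_a(i)$ be the total mass of
row $i$ in the ordering $a^-$. Define $\nu_a(i)$ in the same way, with all entropies
also conditioned on $Y$. Then $0\le\nu_a\le\mu_a$, and the totals of $\mu_a$ and $\nu_a$
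are $h$ and $g_e$. We write $\mu_a(\le i)$ and $\nu_a(\le i)$ for the partial sums.

\begin{claim}\label{claim:move}
For all $a\in I$ and all integers $i$,
\[
\mu_{a+1}(\le i)\le\mu_a(\le i)
\qquad\text{and}\qquad
\nu_{a+1}(\le i+1)\le\nu_a(\le i).
\]
\end{claim}

\begin{proof}
Consider a step $\theta^-\to\theta^+$ and one line of slope $\theta$. Let
$X_1,\ldots,X_q$ be its entries in increasing order of rows, and let $Z$ consist of the
entries on higher lines. Suppose that $X_1,\ldots,X_c$ are the entries in rows at most
$i$. By the chain rule, their total mass changes from
\[
\Ent(X_1,\ldots,X_c\mid Z)
\qquad\text{to}\qquad
\Ent(X_1,\ldots,X_c\mid X_{c+1},\ldots,X_q,Z),
\]
which is no larger. Summing over lines, no step increases the mass in rows at most
$i$. This proves the first inequality. The same monotonicity holds when everything is
conditioned on $Y$.

It therefore suffices to prove the second inequality across the step $a^-\to a^+$, one
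line at a time. If the line has no site in row $i+1$, the comparison above applies.
Otherwise the entry in that row is $X_{c+1}$. Since $Y$ contains the product
$X_1\cdots X_q$, the entry $X_{c+1}$ is determined by $Y$ and the other entries of the
line. Hence
\begin{align*}
\Ent(X_1,\ldots,X_{c+1}\mid X_{c+2},\ldots,X_q,Z,Y)
&=\Ent(X_1,\ldots,X_c\mid X_{c+2},\ldots,X_q,Z,Y)\\
&\le\Ent(X_1,\ldots,X_c\mid Z,Y).\qedhere
\end{align*}
\end{proof}

We now regard the mass as a collection of particles, and $a$ as time. Define the
positions
\[
P_a(z)=\min\{i\mid\mu_a(\le i)\ge z\}\quad(0<z\le h),\qquad
Q_a(z)=\min\{i\mid\nu_a(\le i)\ge z\}\quad(0<z\le g_e).
\]
The set of $z$ with $P_a(z)=i$ is a half-open interval of length $\mu_a(i)$, and
similarly for $Q_a$ and $\nu_a$. By the claim,
\[
P_{a+1}(z)\ge P_a(z)\qquad\text{and}\qquad Q_{a+1}(z)\ge Q_a(z)+1\qquad(a\in I).
\]
The functions $Q_a$ depend on the block, but the functions $P_a$ do not. We will show
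that the motion of $Q$ forces $P$ to move almost as much. Precisely, with
$r=\lceil\sqrt{ms}\,\rceil$,
\begin{equation}\label{eq:travel}
\int_0^h\big(P_{es+1}(z)-P_{(e-1)s+1}(z)\big)\,dz\ \ge\ s\,(g_e-mh/r)-rh .
\end{equation}

We may assume that $g_e>0$. Take $r$ \emph{markers} $z_c=cg_e/r$, for $c\in[r]$. Call a
row \emph{marked at time $a$} if it equals $Q_a(z_c)$ for some $c$. An unmarked row has
$\nu_a$-mass less than $g_e/r\le h/r$, and at most $m$ rows have positive mass. So the
marked rows have $\nu_a$-mass, and hence $\mu_a$-mass, at least $g_e-mh/r$. Let $T(z)$ be
the set of $a\in I$ for which $P_a(z)$ is marked at time $a$. Then
\[
\int_0^h|T(z)|\,dz\ge s\,(g_e-mh/r).
\]

Fix $z$. Let $a$ be the first time in $T(z)$, and choose $c$ with $P_a(z)=Q_a(z_c)$. Let
$a'$ be the last time in $I$ with $P_{a'}(z)=Q_{a'}(z_c)$. Then
\[
P_{a'}(z)-P_a(z)=Q_{a'}(z_c)-Q_a(z_c)\ge a'-a\ge|T(z)\cap[a,a']|-1 .
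\]
Repeat this with the times of $T(z)$ after $a'$. No marker is used twice, so $T(z)$ is
covered by at most $r$ disjoint intervals of this kind. Since $P_a(z)$ never decreases,
the integrand in~\eqref{eq:travel} is at least $|T(z)|-r$. This
proves~\eqref{eq:travel}.

Finally, sum~\eqref{eq:travel} over $e\in[D]$. The left sides telescope to at most $Kh$.
Dividing by $Ds$ gives
$\E_eg_e\le(R_0+m/r+r/s)h\le(R_0+3\sqrt{m/s})h$.
\end{proof}

For solvable groups we can enlarge a list to a linear space before applying the
theorem. If $\Pi$ is a partition of a set $S$ and $S'\subseteq S$, let $\Pi(S')$ be the
set of cells that meet $S'$. The partition used in the next proof is taken from Chen
and Zhang~\cite{CZ25}.

\begin{lemma}\label{lem:solvable}
Let $H$ be finite and solvable, and let $S$ be a set of arrays with $2\le|S|\le m$. There
is a partition $\Pi$ of $S$ into at least two cells with the following property. If
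$S_1,\ldots,S_D\subseteq S$ and $\Cin(\cdot)_e$ is constant on $S_e$ for each $e$, then
\[
\E_e\big(|\Pi(S_e)|-1\big)_+\le\big(R_0+3\sqrt{m/s}\big)(|\Pi|-1).
\]
\end{lemma}

\begin{proof}
Take a chief series $H=H_0>H_1>\cdots>\{1\}$, and let $i$ be least such that the arrays of
$S$ are not all equal modulo $H_i$. We work in $H/H_i$ and denote images by bars. The
normal subgroup $M=H_{i-1}/H_i$ is a vector space over some $\F_p$. Fix $x_0\in S$. Each
$x\in S$ satisfies $\bar x=v_x\bar x_0$ for an array $v_x$ with entries in $M$, where
the product is taken site by site. Let $V$ be the span of the $v_x$, and let $d=\dim V$.
Then $1\le d<m$.

Conjugation acts linearly on $M$, and
\[
(v_1g_1)(v_2g_2)\cdots(v_qg_q)
=\Big(\prod_{c=1}^q(g_1\cdots g_{c-1})\,v_c\,(g_1\cdots g_{c-1})^{-1}\Big)\,g_1\cdots g_q .
\]
So $\Cin(v\bar x_0)_e=T_e(v)\,\Cin(\bar x_0)_e$ for a linear map $T_e$ on $V$. Let
$X=v\bar x_0$ with $v$ uniform in $V$. Every mass is an integer multiple of $\log p$, and
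the masses sum to $d\log p$, so $X$ has depth at most $d$. Theorem~\ref{thm:entropy},
applied over $H/H_i$, gives
\[
\E_e\dim\ker T_e\le\big(R_0+3\sqrt{m/s}\big)d .
\]

Choose a basis of $V$ from among the $v_x$, and let $V_c$ be the span of its first $c$
elements. Put $x$ in cell $c$ if $c$ is least with $v_x\in V_c$. This gives a partition
$\Pi$ with $d+1$ nonempty cells. Vectors $v_x$ taken from distinct cells are affinely
independent, and $v_x-v_{x'}\in\ker T_e$ for $x,x'\in S_e$. Hence
$\dim\ker T_e\ge(|\Pi(S_e)|-1)_+$.
\end{proof}

\subsection{Codes of constant width}
\label{sec:code}

Fix $R,\epsilon>0$ with $R+\epsilon<1$, and an integer $\ell\ge1$. We choose the constants
in the following order.
\begin{enumerate}[(1)]
\item Let $\eta=\epsilon R/100$, $\rho=R+5\eta$, $L=\lceil(2\ell)^{2/\epsilon}\rceil$ and
$s=\lceil9L/\eta^2\rceil$.
\item Let $\delta$ be given by Proposition~\ref{prop:outer} for $\eta$.
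\item Choose $\xi\in(0,1)$ and then $\lambda>0$ so that
\begin{equation}\label{eq:parameters}
256L\ell^2\xi^2/\epsilon^2\le\delta/2,\qquad \lambda\le\xi^2/2,\qquad
L^L\lambda^2/\eta^2\le\delta/2 .
\end{equation}
The constant $\xi$ is needed only by the algorithm.
\item Let $D\ge1/\eta$ be given by Theorem~\ref{thm:spectral} for $\lambda$. Let
$K=\lceil(R+2\eta)Ds\rceil$ and $B=\lceil KDs/\eta\rceil$.
\end{enumerate}
Then $R+2\eta\le R_0\le R+3\eta$. For $m=L$, the factor in Theorem~\ref{thm:entropy} and
Lemma~\ref{lem:solvable} is at most $R+4\eta$.

The code $\cC$ is defined as follows. First apply $\Cout$ over the group $H^{KB}$ of
arrays. This turns a message $x$ into arrays $z_1(x),\ldots,z_n(x)$. Take the bipartite
double cover of a $D$-regular $\lambda$-expander on $[n]$, with normalized adjacency
matrix $A$. Left vertex $v$ writes $\Cin(z_v(x))_e$ on its $e$-th edge. The block
$\cC(x)_j$ consists of everything written on the edges at right vertex $j$.

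This is an explicit word code, and it is encoded with $O(n)$ multiplications. Its width
$Ds(B+KDs)$ depends only on $R$, $\epsilon$ and $\ell$. Its rate is at least
$(1-\eta)^2(R+2\eta)\ge R$.

\begin{lemma}\label{lem:global}
Let $S$ be a set of messages over a group $H$, with $1\le|S|\le L$.
\begin{enumerate}[(a)]
\item If $X$ is uniform on $S$, then $\E_j\Ent(X\mid\cC(X)_j)\le\rho\Ent(X)$.
\item If $H$ is finite and solvable, and $\cC(\cdot)_j$ is constant on $S_j\subseteq S$ for
each $j\in[n]$, then $\E_j(|S_j|-1)_+\le\rho(|S|-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove each part by induction on $|S|$. Both are trivial when $|S|=1$, so let
$|S|\ge2$. For each partition $\Pi$ of $S$ into at least two cells, define
$g_\Pi:[n]\to[0,1]$ by
\[
g_\Pi(j)=\frac{\Ent(X_\Pi\mid\cC(X)_j)}{\Ent(X_\Pi)}\quad\text{in (a)},\qquad
g_\Pi(j)=\frac{(|\Pi(S_j)|-1)_+}{|\Pi|-1}\quad\text{in (b)},
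\]
where $X_\Pi$ is the cell containing $X$. There are at most $L^L$ partitions.
By~\eqref{eq:sampling} and~\eqref{eq:parameters}, all but a $\delta/2$ fraction of the
left vertices $v$ satisfy $\E g_\Pi\le(Ag_\Pi)(v)+\eta$ for every $\Pi$. By
Proposition~\ref{prop:outer}, the map $z_v$ is nonconstant on $S$ for more than a
$\delta$ fraction of the $v$. Fix a vertex $v$ with both properties.

If the $e$-th edge of $v$ leads to $j$, then $\cC(x)_j$ determines $\Cin(z_v(x))_e$. In
(a), let $\Pi$ be the partition by the value of $z_v$, and apply
Theorem~\ref{thm:entropy} to $z_v(X)$. In (b), apply Lemma~\ref{lem:solvable} to $z_v(S)$
and to the sets $z_v(S_j)$ at the neighbors $j$ of $v$, and pull the resulting partition
back to $S$. In both cases $(Ag_\Pi)(v)\le R+4\eta$, and so $\E g_\Pi\le\rho$. Now use the
identities
\begin{align*}
\Ent(X\mid\cC(X)_j)&=\Ent(X_\Pi\mid\cC(X)_j)+\Ent(X\mid X_\Pi,\cC(X)_j),\\
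(|S_j|-1)_+&=(|\Pi(S_j)|-1)_++\sum_{S'\in\Pi}(|S_j\cap S'|-1)_+ .
\end{align*}
Average over $j$, and apply the induction hypothesis to each cell. The resulting bounds
are $\rho\Ent(X_\Pi)+\rho\Ent(X\mid X_\Pi)=\rho\Ent(X)$ and
$\rho(|\Pi|-1)+\rho\sum_{S'\in\Pi}(|S'|-1)=\rho(|S|-1)$.
\end{proof}

\subsection{Combinatorial bounds for agreement $R+\epsilon$}

We pass from entropy to list size as in~\cite{BCDZ26}.

\begin{lemma}\label{lem:list}
Suppose that a code $\cC'$ satisfies $\E_j\Ent(X\mid\cC'(X)_j)\le\rho'\Ent(X)$ whenever $X$
is uniform on at most $L$ messages. Let $0<\rho'<\alpha\le1$, and suppose that
$L_0=(\ell/\alpha)^{\alpha/(\alpha-\rho')}$ is less than $L$. Then at most $L_0$ messages
have agreement at least $\alpha$ with any given input lists of size at most $\ell$.
\end{lemma}

\begin{proof}
Let $X$ be uniform on a set of $M\le L$ such messages. It suffices to show that
$M\le L_0$, and we may assume that $M\ge\ell/\alpha$. Let $M_{j,y}$ be the number of these
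messages whose block $j$ is $y$, and let $a_j=\Pr[\cC'(X)_j\in\Sigma_j]$. By convexity of
$t\log t$,
\[
\Ent(X\mid\cC'(X)_j)\ge\sum_{y\in\Sigma_j}\frac{M_{j,y}}M\log M_{j,y}
\ge a_j\log\frac{a_jM}\ell .
\]
The function $a\log(aM/\ell)$ is convex, and it is increasing for $a\ge\alpha$. Since
$\E_ja_j\ge\alpha$, we get $\rho'\log M\ge\alpha\log(\alpha M/\ell)$. This rearranges to
$M\le L_0$.
\end{proof}

We will always have $\alpha-\rho'=\epsilon-5\eta\ge0.95\epsilon$. Since
$\alpha^{-\alpha}\le e^{1/e}<2$, the condition $L_0<L$ then holds.

\begin{theorem}\label{thm:main}
The codes $\cC$ of Section~\ref{sec:code} have the following properties over every group
$H$.
\begin{enumerate}[(a)]
\item The encodings of distinct messages have agreement less than $R+\epsilon$. Hence the
words in any $R+\epsilon$ fraction of the blocks generate $F_k$.
\item For every string $y$, at most $2^{1/\epsilon}$ messages $x$ satisfy
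$\agr(\cC(x),y)\ge R+\epsilon$.
\item For all input lists of size at most $\ell$, at most
$(\ell/(R+\epsilon))^{2(1+R/\epsilon)}$ messages have agreement at least $R+\epsilon$ with
them.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the case $|S|=2$ of Lemma~\ref{lem:global}(a). For (c), apply
Lemma~\ref{lem:list} with $\alpha=R+\epsilon$ and $\rho'=\rho$. For input lists of size
$1$, the same lemma gives the bound $(e^{1/e})^{1/(0.95\epsilon)}\le2^{1/\epsilon}$, which
is (b).
\end{proof}

\begin{theorem}\label{thm:solvable}
Let $H$ be finite and solvable. For every string $y$ and every nonempty set $S$ of
messages,
\[
\sum_{x\in S}\agr(\cC(x),y)\le1+(R+\epsilon)(|S|-1).
\]
That is, any $t+1$ codewords have average distance at least
$\frac t{t+1}(1-R-\epsilon)$ from $y$. Moreover, at most $1/\epsilon$ codewords have
agreement at least $R+\epsilon$ with $y$.
\end{theorem}

\begin{proof}
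Let $S_j=\{x\in S\mid\cC(x)_j=y_j\}$. If $|S|\le L$, then Lemma~\ref{lem:global}(b) gives
\begin{equation}\label{eq:singleton}
\sum_{x\in S}\agr(\cC(x),y)=\E_j|S_j|\le1+\rho(|S|-1).
\end{equation}
If $|S|>L$, then averaging~\eqref{eq:singleton} over subsets of size $L$ shows that the
mean agreement is at most $\rho+1/L\le R+\epsilon$. This proves the first statement in
both cases. If $|S|\le L$ and all members of $S$ have agreement at least $R+\epsilon$,
then~\eqref{eq:singleton} gives
\[
|S|\le\frac{1-\rho}{\epsilon-5\eta}\le\frac{1-R}{\epsilon(1-R/20)}\le\frac1\epsilon .
\]
Since $1/\epsilon<L$, this bounds the whole list.
\end{proof}

\subsection{Exponential list size for agreement below $R$}

The radius cannot be improved over any finite group $H\ne\{1\}$. Take a code of rate at
least $R$ over $H^b$, and let $\alpha<R$. By the pigeonhole principle, some
$|H|^{Rnb-\lceil\alpha n\rceil b}$ messages have the same first $\lceil\alpha n\rceil$
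blocks. So the list size at agreement $\alpha$ is exponential in $n$.

\section{Algorithm for black-box $H$}

\begin{theorem}\label{thm:algorithm}
For fixed $R$, $\epsilon$ and $\ell$, there is a deterministic algorithm that works over
every group and does the following. Given input lists of size at most $\ell$ for the code
$\cC$, it outputs all messages that have agreement at least $R+\epsilon$ with them. It uses
$O(n\log n)$ group operations and $\poly(n)$ further time.
\end{theorem}

The proof rests on the fact that a subgraph of an expander has few large singular
values. The argument is that of Barak, Raghavendra and Steurer~\cite{BRS11}.

\begin{lemma}\label{lem:net}
Let $M$ be a rational matrix with $0\le M\le A$ entrywise. One can compute in polynomial
time a set $\cN(M)$ of $O_\xi(1)$ vectors such that, for every $T\subseteq[n]$, the vector
$M\one_T$ is within Euclidean distance $4\xi\sqrt n$ of $\cN(M)$.
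\end{lemma}

\begin{proof}
Suppose that $M$ has $r$ singular values that are at least $\xi$. Form two $n\times r$
matrices from the corresponding left and right singular vectors, and let $u_v$ and $w_j$
be their rows. Then
\[
\sum_v\|u_v\|^2=\sum_j\|w_j\|^2=\sum_{v,j}\langle u_v,w_j\rangle^2=r .
\]
Omitting zero rows and using the Cauchy--Schwarz inequality,
\[
(r\xi)^2\le\Big(\sum_{v,j}A_{vj}|\langle u_v,w_j\rangle|\Big)^2
\le\Big(\sum_{v,j}A_{vj}\|u_v\|\|w_j\|\Big)
\Big(\sum_{v,j}A_{vj}\frac{\langle u_v,w_j\rangle^2}{\|u_v\|\|w_j\|}\Big).
\]
The first factor is at most $r$. In the second, write $A=J+(A-J)$. The fraction is the
inner product of $u_v\otimes u_v/\|u_v\|$ and $w_j\otimes w_j/\|w_j\|$, so $A-J$
contributes at most $\lambda r$. The matrix $J$ contributes at most
$\frac1n\sum_{v,j}|\langle u_v,w_j\rangle|\le\sqrt r$. Thus $r\xi^2\le\lambda r+\sqrt r$,
and $r\le4/\xi^4$ by~\eqref{eq:parameters}.

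An approximate singular value decomposition now gives, in polynomial time, a matrix $M'$
of rank at most $4/\xi^4$ with $\|M-M'\|\le2\xi$. Since $\|M\|\le1$, each vector
$M'\one_T$ lies in the ball of radius $3\sqrt n$ in the column space of $M'$. Let $\cN(M)$
be a $2\xi\sqrt n$-net of this ball.
\end{proof}

\subsection{Algorithm}

Put $\alpha=R+\epsilon$, and write $\Sigma_j=\{y_{j,1},\ldots,y_{j,\ell}\}$, with
repetitions if necessary. Suppose that the $e$-th edge of left vertex $v$ leads to $j$.
We say that this edge \emph{accepts an array $u$ via $c$} if $\Cin(u)_e$ equals the part of
$y_{j,c}$ that belongs to the edge. Let $\cL_v$ be the set of arrays that are accepted by
at least $(\alpha-\eta)D$ edges at $v$, each edge via some $c$.

By Theorem~\ref{thm:entropy} and Lemma~\ref{lem:list}, with agreement $\alpha-\eta$ and
$\rho'=R+4\eta$, we have $|\cL_v|<L$. We can compute $\cL_v$ with a constant number of
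group operations. Try every set of $\lceil(\alpha-\eta)D\rceil$ edges and every choice of
$c$ on each of them. This supplies at least $K$ projections, so we can run the procedure
of Lemma~\ref{lem:erasure} and test the result.

Number the elements of each $\cL_v$. For $i\in[L]$ and $c\in[\ell]$, let the $(v,j)$ entry
of the matrix $M_{i,c}$ be $1/D$ times the number of edges from $v$ to $j$ that accept the
$i$-th element of $\cL_v$ via $c$. The entry is $0$ if there is no $i$-th element. Clearly
$0\le M_{i,c}\le A$.

\begin{algorithm}
\caption{List recover}
\label{alg:decode}
\begin{algorithmic}
\Procedure{ListRecover}{$\Sigma_1,\ldots,\Sigma_n$}
  \State Compute the sets $\cL_v$, the matrices $M_{i,c}$ and the nets $\cN(M_{i,c})$
  \ForAll{choices of $f_{i,c}\in\cN(M_{i,c})$, for $i\in[L]$ and $c\in[\ell]$}
    \For{$v=1$ to $n$}
      \State Choose $i\le|\cL_v|$ to maximize $\sum_cf_{i,c}(v)$
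      \State $\hat z_v\gets$ the $i$-th element of $\cL_v$ (any array if $\cL_v=\emptyset$)
    \EndFor
    \State $x\gets$ the output of the decoder of $\Cout$ on $(\hat z_1,\ldots,\hat z_n)$
    \State Output $x$ if its agreement with the input lists is at least $\alpha$
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The outer loop of Algorithm~\ref{alg:decode} runs a constant number of times, so the cost
is as stated. Let $x$ have agreement at least $\alpha$. Partition the set
$T=\{j\mid\cC(x)_j\in\Sigma_j\}$ into sets $T_1,\ldots,T_\ell$ such that $\cC(x)_j=y_{j,c}$
for $j\in T_c$. Define the \emph{scores}
\[
f_i^*=\sum_cM_{i,c}\one_{T_c}.
\]
Thus $f_i^*(v)$ is the fraction of edges at $v$ that lead into $T$ and on which the
encodings of $z_v(x)$ and of the $i$-th element of $\cL_v$ coincide.

By~\eqref{eq:sampling}, all but $\delta n/2$ vertices satisfy
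$(A\one_T)(v)\ge\alpha-\eta$. At such a vertex, $z_v(x)$ belongs to $\cL_v$ and has score at
least $\alpha-\eta$. By Lemma~\ref{lem:erasure}, every other element has score at most
$R_0\le R+3\eta$. The gap between these scores exceeds $\epsilon/2$.

In some iteration, each $f_{i,c}$ is within $4\xi\sqrt n$ of $M_{i,c}\one_{T_c}$. Then
$\|\sum_cf_{i,c}-f_i^*\|\le4\ell\xi\sqrt n$ for all $i$. The number of vertices at which
some score is misestimated by $\epsilon/4$ or more is therefore at most
$256L\ell^2\xi^2n/\epsilon^2\le\delta n/2$. In this iteration $\hat z_v=z_v(x)$ for all but
$\delta n$ vertices, and the outer decoder returns $x$.
\end{proof}

\section{List-decoding radius without folding}

We now return to the alphabet $H$. If $p$ is the least prime factor of $|H|$, and a finite
group $G$ maps onto $\Z_p$, then the largest agreement between distinct homomorphisms
$G\to H$ is $1/p$. We show that this threshold can be approached at constant rate.

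\begin{theorem}\label{thm:unfolded}
For every prime $p$ there is a constant $C$ such that, for all $k\ge1$ and
$0<\epsilon\le1/2$, there is a word code of dimension $k$, width $1$ and length at most
$Ck/\epsilon^2$ with the following property. Let $H$ be a finite group whose order has no
prime factor below $p$, or any group if $p=2$. Then the encodings of distinct messages
have agreement at most $1/p+\epsilon$, and every string has agreement at least
$1/p+\epsilon$ with at most $(1/\epsilon)^C$ of them.
\end{theorem}

For fixed $p$ the rate is optimal up to a constant factor, since the list-decoding
capacity over $\Z_p$ at this agreement is $O(\epsilon^2)$.

\subsection{Subgroups of large index}

\begin{lemma}\label{lem:large}
For all $m\ge2$ and $k\ge1$ there is a family of $O_m(k)$ tuples
$(u_1,\ldots,u_m)\in F_k^m$ with the following property. If $\Delta\le F_k$ has index
greater than $m$, possibly infinite, then $\Pr[u_au_{a'}^{-1}\in\Delta]\le4/m$ for a
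uniformly random tuple and independent uniform $a,a'\in[m]$.
\end{lemma}

\begin{proof}
Take the code of Proposition~\ref{prop:outer} with $\eta=1/2$ and with a sufficiently large
dimension between $k$ and $O_m(k)$, and set the surplus generators equal to $1$. This gives
words $w_1,\ldots,w_{n_0}$, with $n_0=O_m(k)$, of which every proper subgroup of $F_k$
omits at least a $\delta$ fraction. Here $\delta$ is an absolute constant. Let
$g_1,\ldots,g_{4n_0}$ consist of the $w_i$, their inverses, and $2n_0$ copies of $1$.

Let $\pi$ be the permutation representation on $\ell^2(F_k/\Delta)$, and let
$P=\E_i\pi(g_i)$. This operator is self-adjoint, and $0\le P\le I$. Let $f_0$ be the point
mass at $\Delta$, and let $f_t=P^tf_0$, a probability vector with finite support. Then
\[
\|f_t\|^2-\|f_{t+1}\|^2\ge\langle f_t,(I-P)f_t\rangle
=\tfrac14\,\E_i\|f_t-\pi(w_i)f_t\|^2 .
\]
Suppose that $\max f_t\ge2/m$. The $(m+1)$-st largest value of $f_t$ is at most $1/m$. So
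for some $a\le m$, the $a$-th and $(a+1)$-st largest values differ by at least $1/m^2$. The
$a$ points with the largest values form a proper subset of $F_k/\Delta$, so their setwise
stabilizer is a proper subgroup. Each $w_i$ outside it has
$\|f_t-\pi(w_i)f_t\|^2\ge1/m^4$. Hence $\|f_t\|^2$ drops by at least $\delta/(4m^4)$. Since
$\max f_t$ never increases, it follows that $\max f_t<2/m$ for all
$t\ge t_0=\lceil4m^4/\delta\rceil+1$.

Take a $\lambda$-expander of constant degree on $[4n_0]$, with $\lambda=1/(m^2t_0)$. Each
walk $i_1,\ldots,i_{mt_0}$ gives one tuple, namely
\[
u_a=g_{i_{(a-1)t_0+1}}\,g_{i_{(a-1)t_0+2}}\cdots g_{i_{mt_0}}\qquad(a\in[m]).
\]
There are $O_m(k)$ walks. For $a<a'$, the word $u_au_{a'}^{-1}$ is the product along a
random walk with $t=(a'-a)t_0$ vertices. Therefore
\[
\E\,\pi(u_au_{a'}^{-1})=\iota^*\,U\,\big((A\otimes I)U\big)^{t-1}\iota ,
\]
where $U=\bigoplus_i\pi(g_i)$ is unitary and the isometry $\iota$ tensors with the uniform
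unit vector. Replacing each $A$ by $J$ gives $P^t$, and changes the operator by at most
$t\lambda\le1/m$ in norm. So $\Pr[u_au_{a'}^{-1}\in\Delta]\le f_t(\Delta)+1/m\le3/m$. The
case $a>a'$ follows by taking inverses, and $a=a'$ has probability $1/m$.
\end{proof}

\subsection{Combinatorial bounds for agreement $1/p+\epsilon$}

We use the following standard consequence of symmetrization, the contraction principle
and Massart's lemma~\cite[Chapter~26]{SB14}. Estimates of this kind were applied to random
linear codes by Wootters~\cite{Woo13}.

\begin{proposition}\label{prop:rademacher}
Let $\Psi$ be a finite set of real functions on a finite probability space, each bounded
by $M$ in absolute value. If $\omega_1,\ldots,\omega_n$ are independent samples, then
\[
\E\sup_{g\in\conv(\pm\Psi)}\Big(\frac1n\sum_{i=1}^n|g(\omega_i)|-\E|g|\Big)
\le2M\sqrt{\frac{2\ln(2|\Psi|)}n}.
\]
\end{proposition}

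\begin{proof}[Proof of Theorem~\ref{thm:unfolded}]
Put $m=16p^4$, $c=2^{m!}$ and $\tau=\epsilon/(4mc)$. The group $F_k$ has at most $(m!)^k$
subgroups of index at most $m$. Their intersection is normal, and the quotient $G$ by it
is finite. We identify these subgroups with their images in $G$. The \emph{core}
$\Delta^\circ$ of such a subgroup $\Delta$ is the largest normal subgroup contained in it.
It has index at most $m!$, so at most $c$ subgroups contain it.

Give $G$ the uniform probability measure. For $N\trianglelefteq G$, let $V_N$ be the span
of the matrix coefficients of the irreducible representations with kernel exactly $N$.
Then $L^2(G)$ is the orthogonal sum of the $V_N$. Averaging over the cosets of $N$ is the
orthogonal projection onto $\bigoplus_{N'\supseteq N}V_{N'}$.

Let $\Psi$ consist of the indicator functions $\one_Z$ of the right cosets $Z$ of subgroups
$\Delta$ of index at most $m$, together with their components in the spaces $V_N$. The
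function $\one_Z$ has nonzero components only for $N\supseteq\Delta^\circ$. Each component
is real, has norm at most $1$, and is constant on the cosets of $\Delta^\circ$. It is
therefore bounded by $\sqrt{m!}\le c$. Also $\ln|\Psi|=O_p(k)$.

\medskip\noindent\emph{The code.}
Repeat the tuples of Lemma~\ref{lem:large} equally often to get tuples
$(u_{i,1},\ldots,u_{i,m})$ for $i\in[n]$, where $n=O_p(k/\epsilon^2)$ is at least a large
constant times $k/\epsilon^2$. Choose words $r_1,\ldots,r_n$ whose images in $G$ are
independent and uniform. The code is the family
\[
W=(u_{i,a}r_i)_{i\in[n],\,a\in[m]} .
\]
For each fixed $a$, the images of its $n$ words are independent and uniform. Apply
Proposition~\ref{prop:rademacher} for each $a$ and average. We can then fix the $r_i$ so
that
\begin{equation}\label{eq:uniform}
\E_W|g|\le\E_G|g|+\tau/2\qquad\text{for all }g\in\conv(\pm\Psi).
\end{equation}

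Suppose that $\Delta$ has index greater than $m$, and let $\beta_i$ be the fraction of $a$
with $u_{i,a}r_i\in\Delta$. If $a$ and $a'$ both have this property, then
$u_{i,a}u_{i,a'}^{-1}\in\Delta$. So $\E_i\beta_i^2\le4/m$, and $\Delta$ contains at most a
$2/\sqrt m=1/(2p^2)$ fraction of $W$.

By the assumption on $H$, the index of an equalizer, if finite, has no prime factor below
$p$. So a proper equalizer of index at most $m$ contains at most a $1/p+\tau/2$ fraction of
$W$, by~\eqref{eq:uniform}. This proves the statement about distinct messages.

\medskip\noindent\emph{Reduction to small index.}
Fix a string $y$, and let $\cL$ be the set of homomorphisms that have agreement at least
$1/p+\epsilon$ with it. We begin as in the deletion argument of~\cite{GKZ08}. Suppose that
$2p$ members of $\cL$ had all their pairwise equalizers of index greater than $m$. Their
sets of agreement with $y$ would cover at least a $2-\binom{2p}2/(2p^2)>1$ fraction of $W$,
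which is impossible. Taking a maximal family of this kind, we obtain fewer than $2p$
homomorphisms such that every $\phi\in\cL$ has an equalizer of index at most $m$ with one of
them. So it suffices to fix $\phi_0$ and to count the $\phi\in\cL$ for which
$\Delta=\Eq(\phi,\phi_0)$ has index at most $m$.

Define $f(w)=\phi_0(w)^{-1}y_w$ on the positions of $W$. The function
$\phi_0(w)^{-1}\phi(w)$ takes a constant value $h_Z$ on each right coset $Z$ of $\Delta$,
and these values are distinct. The agreement of $\phi$ with $y$ is
\begin{equation}\label{eq:agreement}
\sum_Z\E_W\big[\one_{f=h_Z}\one_Z\big].
\end{equation}
Call $h\in H$ \emph{frequent} if $f=h$ on at least a $\tau/c$ fraction of $W$. There are at
most $c/\tau$ frequent values.

\medskip\noindent\emph{Counting the subgroups $\Delta$.}
Call $N\trianglelefteq G$ \emph{heavy} if $|\E_W[\one_{f=h}\psi]|\ge\tau$ for some
$\psi\in\Psi\cap V_N$ and some $h\in H$. Such an $h$ must be frequent. Suppose that one value
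$h$ witnesses $q$ distinct heavy subgroups. Let $g$ be the average of the corresponding
functions $\psi$, with the appropriate signs. These functions are orthogonal,
so~\eqref{eq:uniform} gives
\[
\tau\le\E_W|g|\le q^{-1/2}+\tau/2 .
\]
Thus $q\le4/\tau^2$, and there are at most $4c/\tau^3$ heavy subgroups in all.

Given $\phi$ and $\Delta$, let $N^*$ be the intersection of the heavy subgroups that contain
$\Delta^\circ$, or $G$ if there are none. The average of $\one_Z$ over a coset of $N^*$ is at
most $|\Delta\cap N^*|/|N^*|=1/[\Delta N^*:\Delta]$. The difference between $\one_Z$ and its
averaged version is a sum of at most $c$ components, none of which belongs to a heavy
subgroup. Since the $h_Z$ are distinct, \eqref{eq:agreement} gives
\[
\frac1p+\epsilon\le\frac1{[\Delta N^*:\Delta]}+mc\tau .
\]
So $[\Delta N^*:\Delta]<p$. This index divides $[G:\Delta]$, and therefore equals $1$. It
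follows that $N^*=\Delta^\circ$. Discarding redundant terms, $\Delta^\circ$ is an intersection
of at most $\log_2m!$ heavy subgroups. Hence there are at most
$c\,(1+4c/\tau^3)^{\log_2m!}$ possibilities for $\Delta$.

\medskip\noindent\emph{Counting the homomorphisms for a given $\Delta$.}
For each coset $Z$, record $h_Z$ if it is frequent, and a blank otherwise. The blank cosets
contribute at most $m\tau$ to~\eqref{eq:agreement}. By~\eqref{eq:uniform}, the other cosets
have total measure at least $1/p+\epsilon-2m\tau>1/p$ in $G$. Two homomorphisms with the
same $\Delta$ and the same record agree on all these cosets. Their equalizer contains
$\Delta$ and has index less than $p$, so they are equal. There are at most $(1+c/\tau)^m$
records.

Altogether $|\cL|\le2pc\,(1+4c/\tau^3)^{\log_2m!}(1+c/\tau)^m\le(1/\epsilon)^C$ for a suitable
$C=C(p)$.
\end{proof}

\end{document}
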